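\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amssymb,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\bu{\mathbf{u}}
\newcommand\ez{\mathbf{e}_z}
\newcommand\bphi{\boldsymbol\varphi}
\newcommand\fm{\mathfrak{m}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fc{\mathfrak{c}}
\newcommand\cP{\mathcal{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\cL{\mathcal{L}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Contact in fluid-plate interaction for $\gamma>3/2$]{Contact in fluid-plate interaction for $\gamma>3/2$:\\ global solutions and permanent detachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

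\begin{abstract}
We consider a compressible viscous fluid with pressure $\rho^\gamma$ between a rigid bottom and an undamped elastic plate of height $\eta$, which may touch the bottom. For $\gamma>3$, Trifunovi\'c constructed global weak solutions and showed that the plate is free of contact at some time. He left open the problem of lowering $\gamma$. We treat the whole Lions--Feireisl range $\gamma>3/2$, which contains the monatomic gas. First, we construct global weak solutions with $\ln\eta(t)\in L^1$ for every $t$. Then we prove that detachment is permanent: unless the outer force pushes down too strongly, there is no contact after a finite time. If the force is integrable in time, or is constant in time with non-negative mean, the minimal height tends to infinity. The proof replaces $\eta$ in the test function by a slowly varying lower envelope, and controls the resulting error by a local regularity estimate for the plate.
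\end{abstract}

\maketitle

\section{The model}

Let $\Gamma=\mathbb R^2/\mathbb Z^2$ and $G_T=(0,T)\times\Gamma$. Points are written $(x,z)\in\Gamma\times\mathbb R$, and a prime marks the horizontal part of a vector or a gradient. The plate is the graph of $\eta(t,\cdot)\geq0$, and the fluid occupies
\[
\Omega^\eta(t)=\{(x,z):0<z<\eta(t,x)\},\qquad Q_T^\eta=\bigcup_{0<t<T}\{t\}\times\Omega^\eta(t).
\]
Its density $\rho$ and velocity $\bu=(\bu',u_3)$ obey
\begin{equation}\label{ns}
\partial_t\rho+\nabla\cdot(\rho\bu)=0,\qquad
\partial_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu)+\nabla p=\nabla\cdot\mathbb S,
\end{equation}
where $p=\rho^\gamma$ and
\[
\mathbb S=\mu\big(\nabla\bu+\nabla^\tau\bu-\tfrac23(\nabla\cdot\bu)\mathbb I\big)+\lambda(\nabla\cdot\bu)\mathbb I,\qquad \mu>0,\quad\lambda\geq0 .
\]
We put $\nu=\frac43\mu+\lambda$. The plate is driven by the fluid stress and by an outer force $F$, and the fluid sticks to both walls:
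\begin{gather}
\partial_t^2\eta+\Delta^2\eta=\ez\cdot(p\mathbb I-\mathbb S)|_{z=\eta}(-\nabla\eta,1)+F,\\
\bu|_{z=0}=0,\qquad \bu|_{z=\eta}=\partial_t\eta\,\ez .\label{bc}
\end{gather}

\section{Weak formulation and main results}

The initial values $\eta_0,v_0,\rho_0,\mathbf q_0$ of $\eta,\partial_t\eta,\rho,\rho\bu$ are taken as in \cite{T}, so contact may be present initially:
\begin{equation}\label{data}
\begin{gathered}
\eta_0\in H^2(\Gamma),\quad\eta_0>0\text{ a.e.},\quad\ln\eta_0\in L^1(\Gamma),\quad v_0\in L^2(\Gamma),\quad 0\leq\rho_0\in L^\gamma(\Omega^{\eta_0}),\\
m:=\textstyle\int\rho_0>0,\quad \mathbf q_0=0\text{ on }\{\rho_0=0\},\quad|\mathbf q_0|^2/\rho_0\in L^1(\Omega^{\eta_0}).
\end{gathered}
\end{equation}
The force has the form
\begin{equation}\label{force}
F=F_1(t,x)+F_2(x),\qquad F_1\in L^1_{loc}([0,\infty);L^2(\Gamma)),\quad F_2\in L^1(\Gamma).
\end{equation}
We write $\ln^-y=\max\{0,-\ln y\}$ and
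\begin{gather*}
E(t)=\int_{\Omega^\eta(t)}\Big(\frac{\rho|\bu|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)+\frac12\int_\Gamma\big(|\partial_t\eta|^2+|\Delta\eta|^2\big),\qquad D(t)=\int_{\Omega^\eta(t)}|\nabla\bu|^2,\\
\mathcal W(t)=\int_{G_t}F_1\partial_t\eta+\int_\Gamma F_2(\eta(t)-\eta_0).
\end{gather*}
The energy of the data is denoted by $E_0$.

\begin{mydef}[\textbf{Weak solution}]\label{def}
A triple $(\rho,\bu,\eta)$ is a global weak solution of \eqref{ns}--\eqref{bc} if the following hold.
\begin{enumerate}
\item For all $T>0$ one has $0\leq\eta\in W^{1,\infty}(0,T;L^2)\cap L^\infty(0,T;H^2)$, $\bu,\nabla\bu\in L^2(Q^\eta_T)$ and $E\in L^\infty(0,T)$. Moreover $\eta(0)=\eta_0$, $\rho\geq0$ and $\int\rho(t)=m$.
\item For a.a.\ $(t,x)$, the function $\bu(t,x,\cdot)\in H^1(0,\eta)$ has the endpoint values \eqref{bc}.
\item The density, extended by zero, is a renormalized solution of the continuity equation on $[0,\infty)\times\Gamma\times\mathbb R$ with initial value $\rho_0$.
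\item The momentum equation
\begin{multline}\label{mom}
\int_{Q^\eta_\infty}\big(\rho\bu\cdot\partial_t\bphi+(\rho\bu\otimes\bu+p\mathbb I-\mathbb S):\nabla\bphi\big)
+\int_{G_\infty}(\partial_t\eta\,\partial_t\psi-\Delta\eta\Delta\psi+F\psi)\\
=-\int_{\Omega^{\eta_0}}\mathbf q_0\cdot\bphi(0)-\int_\Gamma v_0\psi(0)
\end{multline}
holds for all $\bphi\in C_c^\infty([0,\infty)\times\Gamma\times(0,\infty))$ and $\psi\in C_c^\infty([0,\infty)\times\Gamma)$ with $\bphi=\psi\ez$ near the graph of $\eta$.
\item For a.a.\ $t>0$,
\begin{equation}\label{en}
E(t)+\int_{Q^\eta_t}\Big(\mu|\nabla\bu|^2+\big(\lambda+\tfrac\mu3\big)|\nabla\cdot\bu|^2\Big)\leq E_0+\mathcal W(t).
\end{equation}
\item There is a function $C(\varepsilon,K)$ such that the \emph{contact inequality}
\begin{multline}\label{CI}
\nu\int_\Gamma\ln^-\eta(t)+\int_{Q_t^\eta\cap\{z<\eta-\varepsilon\}}\frac p\eta+\int_{G_t}F\\
\leq2\nu\int_\Gamma\ln^-\eta(0)+\varepsilon\big(T+\|F\|_{L^1(G_T)}\big)+C(\varepsilon,K)
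\end{multline}
holds for all $\varepsilon\in(0,1)$, $T>0$, $t\in[0,T]$ and
\[
K\geq K_T:=1+T^{-1}+\max_{\overline{G_T}}\eta+(1+\mu^{-1})\max_{[0,T]}(E_0+\mathcal W).
\]
\end{enumerate}
\end{mydef}

\begin{rem}
(1) In \cite{T}, the contact inequality is the result of testing with $(z/\eta)\ez$. For $\gamma\leq3$ its convective terms are not known to be integrable, and \eqref{CI} takes its place. For $\gamma>3$, the estimates of \cite[Section~4.5.1]{T} give \eqref{CI} with an error $C(1+\sqrt T)$. Hence Theorem~\ref{main2} below also applies to the solutions of \cite{T}. Unlike \cite{T}, we do not assert that $\rho^\gamma/\eta$ and $\rho u_3^2/\eta$ are integrable up to the plate, or that $\ln\eta$ is continuous with values in $L^1$.

(2) Equation \eqref{mom} extends to smooth pairs which vanish for $(t,x)$ near $\{\eta=0\}$ and satisfy only $\bphi|_{z=0}=0$, $\bphi|_{z=\eta}=\psi\ez$. Indeed, cut off $\bphi-\psi\ez$ near the graph and $\bphi$ near the bottom, according to the space-time distance. The first derivatives stay bounded, so dominated convergence applies.
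\end{rem}

Our first result gives existence in the range of $\gamma$ covered by \cite{FNP} for a rigid container.

\begin{thm}[\textbf{Global existence}]\label{main1}
Let $\gamma>3/2$ and assume \eqref{data} and \eqref{force}. Then a global weak solution exists. In particular, $\sup_{t\leq T}\|\ln\eta(t)\|_{L^1(\Gamma)}<\infty$ for all $T$, and the contact set has measure zero at every time.
\end{thm}

In \cite{T}, pressure is shown to produce one time without contact. The second result shows that contact eventually stops for good.

\begin{thm}[\textbf{Permanent detachment by pressure}]\label{main2}
Let $\gamma>3/2$, assume \eqref{data}, and let $(\rho,\bu,\eta)$ be any global weak solution.
\begin{enumerate}
\item If $F\in L^1(0,\infty;L^2(\Gamma))$, or if $F\in L^1(\Gamma)$ and $\int_\Gamma F\geq0$, then
\[
\lim_{t\to\infty}\min_\Gamma\eta(t)=\infty .
\]
\item Let $F\in L^1(\Gamma)$ and $H_*=C_*(1+E_0+\|\eta_0\|_{L^\infty}+\|F\|_{L^1})$, where $C_*$ is a suitable absolute constant. If $\int_\Gamma F>-(m/(3H_*))^\gamma$, then $\min_\Gamma\eta(t)\geq H_*/2$ for all large $t$.
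\end{enumerate}
\end{thm}

The third result of \cite{T} extends to the same range.

\begin{thm}[\textbf{Detachment at a point by outer force}]\label{main3}
Let $\gamma>3/2$ and assume \eqref{data}. For every $x_0\in\Gamma$ and $T>0$ there is $0\leq F\in C^\infty(\Gamma)$ such that every weak solution has $\eta(t,x_0)>0$ for some $t\in(0,T)$.
\end{thm}

\section{Literature review and discussion}

In a rigid three-dimensional domain, weak solutions were obtained by Lions \cite{L} for $\gamma\geq9/5$ and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>3/2$. For an undamped elastic wall, Breit and Schwarzacher \cite{BS} proved existence up to the first contact when $\gamma>12/7$; see also \cite{TW,MMNRT}. Breit and Roy \cite{BR} excluded contact in two dimensions under additional regularity assumptions. For an incompressible fluid under a beam, solutions allowing contact were built in \cite{CGH}. Contact was ruled out for strong solutions by Grandmont and Hillairet \cite{GH} with structural damping, and recently by Liu \cite{Liu} without it. Liu also uses a height-dependent regularization of a test function, although of a different kind.

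The closest work is \cite{T}. From it we take the approximation scheme, the observation that vertical viscosity tested with $z/\eta$ gives $\partial_t\ln\eta$, the lower bound for the pressure in terms of the mass, and the concentrated force in Theorem~\ref{main3}.

The obstacle to lowering $\gamma$ is the material derivative of $z/\eta$, which involves the slope and the speed of the plate. We test instead with $\min\{1,z/\theta\}$, where $\theta\leq\eta$ is an inf-convolution with $|\nabla\theta|^2\lesssim\theta^\sigma$. This is in the spirit of Lipschitz truncation \cite{AF}. The convective terms are then controlled if $\sigma>(3-\gamma)/(\gamma+1)$, so reaching $\gamma>3/2$ requires every $\sigma<3/5$.

The price is a viscous error measured by $\int(1/\theta-1/\eta)$. The bending energy alone controls it only for $\sigma\leq1/2$, which corresponds to $\gamma>5/3$. To go further, we use the equation to count the steep valleys of the plate. The count rests on a smallness criterion of the type used in partial regularity theory \cite{CKN}, and on a weighted inequality of the type known for thin films \cite{B,DGG}. It yields every $\sigma<3/5$.

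Section~\ref{sec:CI} contains this new estimate and is proved in full. The existence proof relies in addition on the scheme of \cite{T}, run with an artificial pressure, and on the compactness theory of \cite{FNP,BS}. The range $\gamma\leq3/2$ and clamped plates are not treated.

\section{A uniform contact inequality}\label{sec:CI}

We prove \eqref{CI} for solutions without contact, with a constant that does not depend on $\min\eta$.

\begin{prop}\label{key}
Let $\gamma>3/2$ and $K\geq\max\{1,1/T\}$. Let $(\rho,\bu,\eta)$ have the regularity and boundary values of Definition~\ref{def}(1)--(2) on $(0,T)$, with
\[
0<\eta\leq K\ \text{ on }\overline{G_T},\qquad E\leq K\ \text{ a.e.},\qquad\int_0^TD\leq K .
\]
Let $\rho^\gamma\leq p\in L^1(Q_T^\eta)$ and $F\in L^1(G_T)$, and let $F_c\geq0$ be a finite measure on $G_T$. Assume \eqref{mom}, with $F+F_c$ in place of $F$, for test functions supported in $0<t<T$. Then \eqref{CI} holds for all $\varepsilon\in(0,1)$ and $t\in[0,T]$, with $C(\varepsilon,K)$ depending in addition only on $\gamma,\mu,\lambda$.
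\end{prop}

Put $\gamma_0=\min\{\gamma,8/5\}$ and $q=2\gamma_0/(\gamma_0-1)<6$. Since $\gamma_0>3/2$, we can fix $0<\kappa\leq1/100$ such that
\begin{equation}\label{sigma}
\sigma:=\tfrac35-2\kappa\qquad\text{satisfies}\qquad1-\sigma<\frac{2(\gamma_0-1)}{\gamma_0+1}.
\end{equation}
In this section, implicit constants depend on $K,\gamma,\mu,\lambda$ and on a parameter $\Lambda\geq1$ chosen below. The energy bound makes $\eta$ uniformly H\"older continuous on $\overline{G_T}$. By \eqref{bernis} and Lemma~\ref{sob},
\begin{equation}\label{sqrt}
\sup_t\int_\Gamma|\nabla\sqrt\eta|^4\lesssim1,\qquad\frac{|\partial_t\eta|^2}\eta\leq\int_0^\eta|\nabla\bu|^2\,dz .
\end{equation}
We often use Morrey's inequality on discs, $(\osc_{B_r}f)^4\lesssim r^2\int_{B_r}|\nabla f|^4$.

Only vertical test functions are needed. Set
\[
\cL[\varphi]=\rho u_3(\partial_t\varphi+\bu\cdot\nabla\varphi)+p\,\partial_z\varphi-\mathbb S\ez\cdot\nabla\varphi .
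\]
Then
\begin{equation}\label{test}
\int_{G_T}\Delta\eta\Delta\psi=\int_{Q_T^\eta}\cL[\varphi]+\int_{G_T}(\partial_t\eta\,\partial_t\psi+F\psi)+\int_{G_T}\psi\,dF_c .
\end{equation}
Lemma~\ref{adm} justifies this for the non-smooth pairs used below.

\subsection{The lower envelope}
For $y>0$, $\tau\in\mathbb R$ and $\xi\in\mathbb R^2$, let
\[
k_y(\tau,\xi)=\Lambda\Big(\frac{\tau^2}{y^{5/4}}+\frac{|\xi|^2}{y+y^{-\sigma/2}|\xi|}\Big).
\]
Given $(t_1,x_1)\in[0,T]\times\mathbb R^2$, the function $a(y)=(\eta(t_1,x_1)+k_y(t-t_1,x-x_1))/y$ satisfies $-ya'\geq a/2$. Hence $a(y)=1$ has a unique root $y=y_{t_1,x_1}(t,x)$. This root is $C^1$ in $(t,x)$, with $|\nabla y|\leq2|\nabla_\xi k_y|$ and $|\partial_ty|\leq2|\partial_\tau k_y|$. Define
\[
\theta(t,x)=\min_{(t_1,x_1)}y_{t_1,x_1}(t,x).
\]
Then $\theta$ is periodic and Lipschitz, and $\min\eta\leq\theta\leq\eta$.

At a point of differentiability, choose a minimizer $(t_1,x_1)$ and write $k=k_\theta(t-t_1,x-x_1)$, so that $\theta=\eta(t_1,x_1)+k$. The derivatives of $\theta$ and of $y_{t_1,x_1}$ agree there. Consequently
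\begin{equation}\label{der}
|\nabla\theta|^2\lesssim\min\{\theta^\sigma,k/\theta\},\qquad|\partial_t\theta|^2\lesssim k\theta^{-5/4}\leq\theta^{-1/4}.
\end{equation}
Since $k\leq\theta\leq K$, we also have $|t-t_1|+|x-x_1|\leq C(K)\Lambda^{-1/2}$. By H\"older continuity we may therefore fix $\Lambda=\Lambda(\varepsilon,K)$ so that
\begin{equation}\label{gap}
\eta-\varepsilon\leq\theta\leq\eta .
\end{equation}
Put $\zeta=\min\{1,z/\theta\}$ and $\dot\theta=\partial_t\theta+\bu'\cdot\nabla\theta$, and define
\begin{gather*}
\fc=\frac1\theta-\frac1\eta+\frac{|\nabla\theta|^2}\theta+\frac{|\partial_t\theta|^2}{\theta^{3/4}},\qquad\cC=\int_{G_T}\fc,\qquad
\mathcal B=\int_{G_T}\int_0^\theta\frac{\rho|u_3\dot\theta|}\theta,\\
\cP(t)=\int_{G_t}\int_0^\theta\frac{p+\rho u_3^2}\theta+F_c(G_t),\qquad\cP=\cP(T).
\end{gather*}
All of these are finite because $\min\eta>0$. We call $\cC$ the cost of the envelope.

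\subsection{Testing with the envelope}

\begin{lem}\label{first}
For every $a\in(0,1)$ one has $\mathcal B\leq a(\cP+\cC+T)+C_a$. Moreover, for a.a.\ $t\in(0,T)$,
\begin{equation}\label{eq:first}
\nu\int_\Gamma\ln^-\eta(t)+\cP(t)+\int_{G_t}F\leq\nu\int_\Gamma\ln^-\eta(0)+a(\cP+\cC+T)+C_a .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{der} and Young's inequality, the part of $\mathcal B$ containing $\nabla\theta$ is at most $a\cP+C_a\int_{G_T}\int_0^\theta\rho|\bu|^2\theta^{\sigma-1}$. Let $\alpha=((1-\sigma)(\gamma_0+1)-1)/(\gamma_0-1)$. Then $0<\alpha<3-q/2$ by \eqref{sigma}, and
\[
\big(\rho|\bu|^2\theta^{\sigma-1}\big)^{\gamma_0+1}=\frac{\rho^{\gamma_0}}\theta\cdot\rho|\bu|^2\cdot\Big(\frac{|\bu|^q}{\theta^\alpha}\Big)^{\gamma_0-1}.
\]
We use H\"older's inequality, $\rho^{\gamma_0}\leq1+p$, $z\leq\theta$ and Lemma~\ref{sob}(2) to obtain
\[
\int_{G_T}\int_0^\theta\rho|\bu|^2\theta^{\sigma-1}\lesssim\int_0^T\Big(1+\int_\Gamma\int_0^\theta\frac p\theta\Big)^{\frac1{\gamma_0+1}}D^{\frac{\gamma_0}{\gamma_0+1}}\lesssim(T+\cP)^{\frac1{\gamma_0+1}}.
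\]
We split the part containing $\partial_t\theta$ at a height $h_0$. On $\{\theta\geq h_0\}$ it is at most $C(h_0)\int\rho|\bu|\lesssim C(h_0)\sqrt T$. On $\{\theta<h_0\}$ we use
\[
\rho|u_3\partial_t\theta|\leq a(\rho u_3^2+\rho^{\gamma_0})+C_a|\partial_t\theta|^q,\qquad
|\partial_t\theta|^q\lesssim\theta^{-1/2}|\partial_t\theta|^2\leq\theta^{1/4}\fc .
\]
Choosing $h_0=h_0(a)$ small and renaming $a$, we get the bound for $\mathcal B$.

In \eqref{test}, take $(\varphi,\psi)=\beta(t)(\zeta,1)$ and let $\beta$ approach the indicator of $(0,t)$. The terms with $\beta'$ are bounded by the energy. For $z<\theta$ one has $\partial_t\zeta+\bu\cdot\nabla\zeta=(u_3-\zeta\dot\theta)/\theta$. Hence
\[
\cP(t)+\int_{G_t}F\leq C+\mathcal B+\int_{Q^\eta_t}\mathbb S\ez\cdot\nabla\zeta .
\]
A direct computation gives $\int_0^\eta|\partial_z\zeta-1/\eta|^2dz=1/\theta-1/\eta$, and so $\int_0^\eta|\nabla\zeta-\ez/\eta|^2dz\leq\fc$. Replacing $\nabla\zeta$ by $\ez/\eta$ therefore costs at most $C\sqrt{\cC}$. Since $\bu'$ vanishes on both walls,
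\[
\int_{\Omega^\eta}\frac{\mathbb S_{33}}\eta=\nu\frac d{dt}\int_\Gamma\ln\eta+\Big(\lambda-\frac{2\mu}3\Big)\int_{\Omega^\eta}\frac{\bu'\cdot\nabla\eta}{\eta^2}.
\]
The last integral is at most $\|\bu/\eta\|_{L^2}(\int_\Gamma|\nabla\eta|^2/\eta)^{1/2}\lesssim\sqrt D$ in modulus. Since $\ln\eta\leq K$, Young's inequality yields \eqref{eq:first}.
\end{proof}

It remains to bound $\cC$. Let $\fm$ be the sum of $F_c$ and the measure on $G_T$ with density
\[
1+|F|+|\nabla^2\eta|^2+\frac{|\nabla\eta|^4}{\eta^2}+\fc+\int_0^\eta\big(\rho^{3/2}+|\nabla\bu|^2\big)dz+\int_0^\theta\frac{p+\rho u_3^2+\rho|u_3\dot\theta|}\theta\,dz .
\]
With $A=T+\|F\|_{L^1(G_T)}\geq1/K$, Lemma~\ref{first} gives
\begin{equation}\label{total}
T\leq\fM:=\fm(G_T)\lesssim A+\cP+\cC .
\end{equation}

\subsection{A local estimate for the plate}
From now on $h$ is a small dyadic number, and constants do not depend on $h$. Put $\vartheta=h^\kappa$, and let $N\approx h^{-\kappa/20}$ be dyadic. We consider a length $L\leq h^{1/5}$ and a height $H$ with
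\begin{equation}\label{range}
\max\{h,L^2\}\leq H\lesssim L .
\end{equation}
The slope $s=H/L$ then satisfies $L\leq s\lesssim1$ and $h\leq H\leq s^2$. For $t_0\in[0,T]$, let $J=J(t_0,L,H)$ be the leftmost closed interval in $[0,T]$ that contains $t_0$ and has length $H^{3/2}s^{-1/3}$. We call $(t_0,x_0,L,H)$ \emph{light} if
\[
\fm(J\times B_{8L}(x_0))\leq W|J|,\qquad W:=\vartheta s^{4/3},
\]
and \emph{heavy} otherwise. Lightness bounds the mean bending energy by $W$, which may be much larger than $s^2$. The next lemma improves this to $s^2$ for a time average of $\eta$. Its discs are centred at $x_0$.

\begin{lem}\label{local}
Let $(t_0,x_0,L,H)$ be light, and let $\eta(t_0)\leq H$ on $B_{8L}$. If $h$ is small, there is a positive $\bar\eta\in H^2(B_{4L})$ such that
\begin{gather}
|\eta(t_0)-\bar\eta|\leq H\min\{N^{-3},s^{1/3}\}\quad\text{on }B_{4L},\label{close}\\
\int_{B_{2L}\cap\{\bar\eta\geq HN^{-3}\}}\Big(\frac H{\bar\eta}\Big)^{2/5}\Big(|\nabla^2\bar\eta|^2+\frac{|\nabla\bar\eta|^4}{\bar\eta^2}\Big)\lesssim s^2.\label{cacc}
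\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1: the time average.} Let $\mathcal G$ be the set of $t\in J$ with
\[
\int_{B_{8L}}\int_0^\eta(\rho^{3/2}+|\nabla\bu|^2)\leq2W .
\]
Then $|\mathcal G|\geq|J|/2$. Set
\[
\beta_0(t)=\frac{\min\{|\mathcal G\cap(0,t)|,|\mathcal G\cap(t,T)|\}}{|J|},\qquad\beta=\beta_0^3,\qquad\bar\eta=\frac{\int\beta\eta\,dt}{\int\beta\,dt}.
\]
Thus $\beta$ is supported in $J$, $0\leq\beta\leq1$, $\int\beta\approx|J|$ and $|\beta'|\leq3\beta_0^2\mathbf 1_{\mathcal G}/|J|$.

Apply Lemma~\ref{osc} to $\sqrt\eta$ with $w=h^{10}$. By \eqref{sqrt} we may take $\mathfrak a\approx W|J|=\vartheta sH^{3/2}$. For small $h$ this gives
\[
\osc_{t\in J}\sqrt{\eta(t,x)}\leq\delta:=\vartheta^{1/4}s^{1/3}H^{1/2},\qquad x\in B_{4L}.
\]
Hence, on $J\times B_{4L}$,
\begin{equation}\label{stay}
\eta\leq2H,\qquad|\eta-\bar\eta|\leq e:=3\delta H^{1/2},\qquad\eta\geq\bar\eta/4\ \text{ where }\bar\eta\geq4\delta^2 .
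\end{equation}
Since $N^3\vartheta^{1/4}\to0$ as $h\to0$, we have $e\leq H\min\{N^{-3},s^{1/3}\}$, and \eqref{close} follows.

Put $X=|\nabla^2\bar\eta|+|\nabla\bar\eta|^2/\bar\eta+H/L^2$. The function $(\xi,y)\mapsto|\xi|^4/y^2$ is convex, so Jensen's inequality gives
\begin{equation}\label{X}
\|X\|_{L^2(B_{4L})}\lesssim W^{1/2}+s\lesssim s^{2/3}.
\end{equation}
Note also that $|\nabla\bar\eta|\lesssim LX$.

\emph{Step 2: the bending term.} Let $b=1-\kappa/20$ and
\[
g(y)=\Big(\frac Hy\Big)^{2/5}\Big(\frac y{y+HN^{-3}}\Big)^{b+2/5},\qquad G(y)=\int_0^yg .
\]
Then $yg'/g$ decreases from $b$ to $-2/5$. Moreover $g\leq\min\{N^2,N^5(y/H)^b\}$, and $G\lesssim H$ on $(0,2H]$. Let $G_0(y)=G(y)\chi(y/(4\delta^2))$, where $\chi$ is a smooth cutoff that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Let $\omega$ be a standard cutoff supported in $B_{3L}$ and equal to $1$ on $B_{2L}$. Put $\psi_0=\omega^4G_0(\bar\eta)$.

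The difference $G-G_0$ is supported in $y\leq8\delta^2$. Since $\delta^2/H=\vartheta^{1/2}s^{2/3}\geq h$, we have $g\lesssim N^6\vartheta^{1/2}s^{2/3}\lesssim s^{2/3}$ there. Thus $|\Delta(\omega^4(G-G_0)(\bar\eta))|\lesssim s^{2/3}X$. Lemma~\ref{weighted} and \eqref{X} now give
\begin{equation}\label{bend}
\int\omega^4g(\bar\eta)\Big(|\nabla^2\bar\eta|^2+\frac{|\nabla\bar\eta|^4}{\bar\eta^2}\Big)\leq C\int\Delta\bar\eta\Delta\psi_0+C's^2 .
\end{equation}
It is therefore enough to prove $\int\Delta\bar\eta\Delta\psi_0\leq Cs^2$.

\emph{Step 3: the test function.} In \eqref{test} take $\psi=\beta\psi_0$ and $\varphi=\beta\zeta\Psi$, where
\[
\Psi(x,z)=\psi_0(x)+\omega^4(x)\,(\bar\eta(x)-e-z)_+ .
\]
By \eqref{stay}, $\varphi=\psi$ for $z\geq\eta$. The second summand of $\Psi$ produces a pressure term of favourable sign. Dropping the analogous term with $\rho u_3^2$, we get
\begin{equation}\label{five}
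\Big(\int\beta\Big)\int\Delta\bar\eta\Delta\psi_0+\Pi\leq I_1+\dots+I_5,\qquad\Pi:=\int_{\{0<z<\bar\eta-e\}}\beta\zeta\omega^4p,
\end{equation}
where
\begin{align*}
I_1&=CH\,\fm(J\times B_{4L}),& I_2&=C\int\beta|\nabla\bu|\,(\Psi|\nabla\zeta|+|\nabla\Psi|),\\
I_3&=\int\beta\rho|\bu|^2|\nabla'\Psi|,& I_4&=\int|\beta'||\partial_t\eta|\psi_0,\qquad I_5=\int|\beta'|\rho|\bu|\zeta\Psi .
\end{align*}
Here $I_1$ covers $F$, $F_c$ and the non-viscous part of $\beta\Psi\cL[\zeta]$. By \eqref{stay},
\[
0\leq\Psi\lesssim\omega^4\min\{H,N^2\eta\},\qquad|\partial_z\Psi|\leq1,\qquad|\nabla'\Psi|\lesssim N^2(\omega|\nabla\bar\eta|+s).
\]
By \eqref{X}, we have $\|\nabla\bar\eta\|_{L^2(B_{4L})}\lesssim L$, and $\|\omega\nabla\bar\eta\|_{L^r}\lesssim_r s^{2/3}$ for every $r<\infty$.

Clearly $I_1\lesssim HW|J|\lesssim s^2|J|$. Since $\int_0^\eta|\nabla\zeta|^2dz\leq1/\eta+\fc$,
\[
I_2\lesssim W^{1/2}\big(H^2W+N^4HL^2\big)^{1/2}|J|\lesssim(1+N^2\vartheta^{1/2})s^2|J| .
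\]
Since $\gamma>3/2$, there are $r_0<6$ and $r<\infty$ with $1/\gamma+2/r_0+1/r=1$. Lemma~\ref{sob}(3) then gives
\[
I_3\lesssim N^2s^{2/3}W|J|=N^2\vartheta s^2|J| .
\]
By \eqref{sqrt} and $H/|J|=H^{-1/2}s^{1/3}$,
\[
I_4\lesssim H^{-1/2}s^{1/3}\,L(HW)^{1/2}|J|=\vartheta^{1/2}Ls|J|\leq s^2|J| .
\]

\emph{Step 4: the fluid momentum.} Only times $t\in\mathcal G$ contribute to $I_5$. For these, Lemma~\ref{sob}(3) and $H\geq h$ give, on the fluid above $B_{3L}$,
\[
\|\bu\|_{L^3}\lesssim NH^{1/2}W^{1/2},\qquad
\int_{B_{3L}}\sup_z|\bu|^3\,dx\lesssim\|\bu\|_{L^4}^2\|\nabla\bu\|_{L^2}\lesssim N^2H^{1/2}W^{3/2}.
\]
On $\{z<\bar\eta-e\}$ we use Young's inequality in the form
\[
|\beta'|\rho|\bu|\Psi\leq\beta\omega^4\rho^{3/2}+C(H/|J|)^3\omega^4|\bu|^3\mathbf 1_{\mathcal G}.
\]
Since $\rho^{3/2}\leq p+1$, this region contributes at most
\[
\Pi+C(HL^2+N^3sW^{3/2})|J|\leq\Pi+Cs^2|J| .
\]
The remaining layer has thickness at most $2e\leq2Hs^{1/3}$. By H\"older's inequality it contributes at most
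\[
C\frac H{|J|}W^{2/3}\big(eN^2H^{1/2}W^{3/2}\big)^{1/3}|J|\lesssim Ns^{4/9}W^{7/6}|J|=N\vartheta^{7/6}s^2|J| .
\]
The finite term $\Pi$ cancels in \eqref{five}. Thus $\int\Delta\bar\eta\Delta\psi_0\leq Cs^2$, and \eqref{bend} gives \eqref{cacc}.
\end{proof}

\subsection{Counting the valleys}
Let $s_h=h^{\sigma/2}$, which is the slope allowed for $\theta$ at height $h$. Choose a dyadic $\ell\approx h^{7/10+\kappa/2}$ and put
\[
s_*=h/\ell\approx h^{3/10-\kappa/2}=h^{\kappa/2}s_h .
\]
For a dyadic square $Q$ of side $L$ and centre $x_Q$, write $Q^*=\overline{B_{8L}(x_Q)}$. Let
\[
L_j=N^j\ell,\qquad H_j=8hN^{6j/5},\qquad0\leq j\leq n,
\]
where $n$ is the largest index with $L_n\leq h^{1/5}$. Then $n\lesssim1/\kappa$ and $N^n\lesssim h^{-1/2-\kappa/2}$. It follows that $L_j^2\leq H_j\leq L_j$ for small $h$.

A square $Q$ of side $L_j$ is a \emph{valley} at time $t$ if
\[
\min_{Q^*}\eta(t)\leq4h\qquad\text{and}\qquad H_Q:=\max_{Q^*}\eta(t)\geq H_j .
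\]
The first condition alone implies $H_Q\lesssim L_j$, by \eqref{sqrt} and Morrey's inequality. Let $\mathcal E_h$ be the set of $(t,x)$ such that the square $Q\ni x$ of side $\ell$ is a valley at time $t$, or $(t,x_Q,\ell,8h)$ is heavy.

\begin{lem}\label{count}
For small $h$ one has $|\mathcal E_h|\lesssim h^{1+5\kappa/12}\,\fM$.
\end{lem}

\begin{proof}
Fix $t$. For a valley $Q$ of side $L$ define
\[
\Phi(Q)=\frac{H_Q^{8/5}}{L^2},\qquad\Phi_*=\frac{h^{8/5}}{\ell^2},\qquad U(Q)=\min\Big\{\frac{\Phi(Q)}{\Phi_*},\frac{L^2}{\ell^2}\Big\}.
\]
The geometric mean with weights $5/6$ and $1/6$ shows that
\begin{equation}\label{U}
U(Q)\leq\big(H_Q/(Ls_*)\big)^{4/3}.
\end{equation}
Let $S_j$ be the sum of $U$ over the valleys of side $L_j$. Then $S_0$ is the number of valleys of side $\ell$.

At the top scale, Morrey's inequality for $\sqrt\eta$ gives $\sum(H_Q/L_n)^2\lesssim1$. Also $H_Q\geq L_n^2$ and $L_n\geq h^{1/5}/N$. Hence
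\begin{equation}\label{top}
S_n\lesssim L_n^{-4/5}/\Phi_*\lesssim Nh^{-9/25+\kappa}\lesssim s_*^{-4/3}.
\end{equation}

Now let $Q$ have side $L=L_{j+1}$ and contain at least one valley of side $L_j$. Denote these valleys by $Q_i$. Then $Q_i^*\subset B_{2L}(x_Q)$, so $\min_{Q^*}\eta\leq4h$. Let $H$ be the least dyadic number with $H\geq\max\{H_Q,H_{j+1}\}$. It satisfies \eqref{range}. Put $s=H/L$.

If $(t,x_Q,L,H)$ is heavy, then \eqref{U} gives
\[
\sum_iU(Q_i)\leq N^2(Ns/s_*)^{4/3}\leq N^4\vartheta^{-1}s_*^{-4/3}\,\frac{\fm(J\times Q^*)}{|J|}.
\]
If it is light, we claim that
\begin{equation}\label{child}
\sum_i\Phi(Q_i)\lesssim H^{8/5}/L^2 .
\end{equation}
The squares with $H_{Q_i}\leq8HN^{-3}$ contribute at most $CN^{4-24/5}H^{8/5}/L^2$. On each of the other discs $Q_i^*$, \eqref{close} shows that $\bar\eta$ takes a value at least $\frac78H_{Q_i}$ and a value at most $\frac58H_{Q_i}$. Morrey's inequality for $\max\{\bar\eta,HN^{-3}\}^{2/5}$ then gives
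\[
\Phi(Q_i)\lesssim\int_{Q_i^*\cap\{\bar\eta\geq HN^{-3}\}}\bar\eta^{-12/5}|\nabla\bar\eta|^4 .
\]
The discs have bounded overlap, so \eqref{cacc} proves \eqref{child}.

In the light case $Q$ is itself a valley. Otherwise $H<2H_{j+1}$, and \eqref{child} would give $\Phi(Q_i)\lesssim N^{-2/25}H_j^{8/5}/L_j^2$. For small $h$ this contradicts $H_{Q_i}\geq H_j$. Thus $H<2H_Q$. Comparing areas and using \eqref{child}, we find $\sum_iU(Q_i)\lesssim U(Q)$.

Summing over $Q$ yields
\[
S_j\lesssim S_{j+1}+N^4\vartheta^{-1}s_*^{-4/3}\Theta(t),\qquad
\Theta(t):=\sum_{i=0}^n\sum_H\frac{\fm(J(t,L_i,H)\times\Gamma)}{|J(t,L_i,H)|}.
\]
Here $H$ runs over the dyadic numbers allowed by \eqref{range}. Since $n$ is bounded, iteration and \eqref{top} give $S_0\lesssim N^4\vartheta^{-1}s_*^{-4/3}(1+\Theta)$. The number of squares with $(t,x_Q,\ell,8h)$ heavy obeys the same bound, by definition. By Fubini's theorem $\int_0^T\Theta\lesssim|\ln h|\,\fM\lesssim N\fM$. Therefore
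\[
|\mathcal E_h|\lesssim\ell^2N^5\vartheta^{-1}s_*^{-4/3}\,\fM\approx h^{1+5\kappa/3-\kappa/4-\kappa}\,\fM .\qedhere
\]
\end{proof}

\subsection{The cost of the envelope}

\begin{lem}\label{cost}
One has $\cC\lesssim A+\cP$.
\end{lem}

\begin{proof}
Let $h_*$ be a small dyadic number. By \eqref{der} we have $\fc\lesssim1/\theta$, so the set $\{\theta\geq h_*\}$ contributes at most $CT/h_*$.

Suppose that $\theta(t,x)\in[h,2h)$ with $h<h_*$ dyadic, and let $(t_1,x_1)$ be a minimizer. Put
\[
d=\eta(t,x)-\eta(t_1,x_1)=\eta-\theta+k .
\]
By \eqref{der}, $\fc\lesssim\min\{d,h\}/h^2$. The points with $d\leq h^2$ thus contribute at most $CT$ in total. At the other points, choose a dyadic $R\in[h^2,h]$ with $R\leq\min\{d,h\}<2R$. Then $k\leq4R$, which implies
\[
|t-t_1|\leq\tau:=C_0R^{1/2}h^{5/8},\qquad|x-x_1|<r:=C_0\big((Rh)^{1/2}+R/s_h\big).
\]
Let $f_h$ be $\sqrt\eta$ truncated to the range $[\sqrt h/2,2\sqrt h]$. The interval $[\eta(t_1,x_1),\eta(t,x)]$ contains $\theta$ and has length at least $R$. Hence $f_h(t,x)-f_h(t_1,x_1)\geq R/(8\sqrt h)$. Comparing both values with $f_h(t,x_1)$, we see that $(t,x)$ lies in one of the sets
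\begin{align*}
Y_{h,R}&=\Big\{(t,x):\ \sup_{x_1\in B_r(x)}\ \osc_{|t_1-t|\leq\tau}\sqrt{\eta(t_1,x_1)}\geq\frac R{16\sqrt h}\Big\},\\
Z_{h,R}&=\Big\{(t,x):\ \osc_{B_r(x)}f_h(t)\geq\frac R{16\sqrt h}\Big\}.
\end{align*}
Consequently
\begin{equation}\label{sum}
\cC\lesssim\frac T{h_*}+\sum_{h<h_*}\ \sum_{h^2\leq R\leq h}\frac R{h^2}\big(|Y_{h,R}|+|Z_{h,R}|\big).
\end{equation}

\emph{Oscillation in time.} Let $(t,x)\in Y_{h,R}$. Lemma~\ref{osc} with $w=h^{10}$ shows that
\[
\fm\big((t-\tau,t+\tau)\times B_{2r}(x)\big)\gtrsim\min\Big\{\frac{R^3}{h^{3/2}|\ln h|^3},\frac{R^2r^2}{h\tau}\Big\}.
\]
The integral of the left side over $(t,x)$ is at most $C\tau r^2\fM$. Therefore
\begin{equation}\label{Y}
\frac R{h^2}|Y_{h,R}|\lesssim\Big(h^{1/8}\big(hR^{-1/2}+R^{1/2}h^{-\sigma}\big)|\ln h|^3+h^{1/4}\Big)\fM\lesssim h^{1/40}\,\fM .
\end{equation}

\emph{Oscillation in space, $R\leq s_h^4$.} On $Z_{h,R}$, Morrey's inequality gives $\int_{B_r(x)}|\nabla f_h|^4\gtrsim R^4/(h^2r^2)$. Integrating over $(t,x)$, we get
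\[
\frac R{h^2}|Z_{h,R}|\lesssim\frac{r^4}{R^3}\int_{G_T}|\nabla f_h|^4\lesssim\Big(\frac{h^2}R+\frac R{s_h^4}\Big)\int_{G_T}|\nabla f_h|^4 .
\]
The factors in parentheses have a bounded sum over dyadic $R\in[h^2,s_h^4]$. Also $\sum_h|\nabla f_h|^4\lesssim|\nabla\sqrt\eta|^4$. So these terms contribute at most $CT$ to \eqref{sum}.

\emph{Oscillation in space, $R>s_h^4$.} Now $r\approx R/s_h$, and
\[
h\leq r\leq r_2:=2C_0h/s_h\approx h^{\kappa/2}\ell .
\]
Let $(t,x)\in Z_{h,R}\setminus\mathcal E_h$, and let $Q\ni x$ have side $\ell$. Since $f_h(t)$ is not constant on $B_r(x)$, this disc contains a point where $h/4<\eta(t)<4h$. As $Q$ is not a valley, $\eta(t)<8h$ on $Q^*$. Thus Lemma~\ref{local} applies with $L=\ell$ and $H=8h$.

Let $v=\chi_h(\bar\eta)$. Here $\chi_h(y)=h\chi_1(y/h)$ is smooth and non-decreasing, is constant for $y\leq h/16$, and equals $y$ for $y\geq h/8$. By \eqref{cacc}, $\|\nabla^2v\|_{L^2(B_\ell(x))}\lesssim s_*$. Lemma~\ref{bmo} gives
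\[
\osc_{B_\varrho(x)}v\lesssim\varrho s_*|\ln h|,\qquad h\leq\varrho\leq\ell .
\]
For $\varrho=r_2$ the right side is $o(h)$. By \eqref{close}, $v\geq h/5$ somewhere in $B_r(x)$. Hence $v>h/8$, and so $v=\bar\eta$, on $B_{r_2}(x)$. Put $r_1=\ell s_*^{1/3}\in[h,r_2]$. Then \eqref{close} gives $|\eta(t)-\bar\eta|\lesssim r_1s_*$, and therefore
\[
\osc_{B_\varrho(x)}\eta(t)\lesssim\varrho s_*|\ln h|,\qquad r_1\leq\varrho\leq r_2 .
\]

On the other hand, $\osc_{B_r(x)}\eta(t)\gtrsim rs_h$ by the definition of $Z_{h,R}$, and $s_*|\ln h|=o(s_h)$. So $r<r_1$, which means $R\lesssim r_1s_h$. Lemma~\ref{bmo}, applied to $\eta(t)$ between the radii $r$ and $r_1$, now forces $\|\nabla^2\eta(t)\|_{L^2(B_{r_1}(x))}\geq s_*$. At each time, the set of such $x$ has measure at most $Cr_1^2/s_*^2$. Together with Lemma~\ref{count} this gives
\begin{equation}\label{Z}
\frac R{h^2}|Z_{h,R}|\lesssim\frac{|\mathcal E_h|}h+\frac{r_1^3s_h}{h^2s_*^2}\,T\lesssim\big(h^{5\kappa/12}+h^{1/10}\big)\fM .
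\end{equation}

For each $h$ there are $O(|\ln h|)$ values of $R$. Thus \eqref{sum}--\eqref{Z} and \eqref{total} yield
\[
\cC\leq CT/h_*+Ch_*^{\kappa/3}(A+\cP+\cC).
\]
Since $\cC<\infty$, it remains to fix $h_*$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
By Lemma~\ref{cost}, for any $a\in(0,1/2)$ the left side of \eqref{eq:first} is at most
\[
\nu\int_\Gamma\ln^-\eta(0)+a(A+\cP)+C_a .
\]
Letting $t\to T$ gives $\cP\leq2\nu\int\ln^-\eta(0)+4A+2C_a$. We insert this bound and take $a=\varepsilon/5$. By \eqref{gap}, $\cP(t)$ dominates the pressure term in \eqref{CI}. This proves \eqref{CI} for a.a.\ $t$, and by continuity for all $t$.
\end{proof}

\section{Construction of global weak solutions -- proof of Theorem \ref{main1}}

\subsection{The approximate problem}
We use the following result of the construction in \cite[Sections~4.1--4.5]{T}.

\begin{prop}\label{approx}
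Let $\delta>0$, $T<\infty$ and $F\in L^1(0,T;L^2(\Gamma))$. Let the data satisfy \eqref{data}, with $\eta_0\geq\delta$ and $\rho_0$ bounded. Then there are $(\rho,\bu,\eta)$ with $\eta\geq\delta$, and a finite measure $F_c\geq0$ supported in $\{\eta=\delta\}$, which satisfy Definition~\ref{def}(1)--(5) on $[0,T)$ with three changes: the pressure is $p=\rho^\gamma+\delta\rho^{\gamma+4}$, the energies include $\int\delta\rho^{\gamma+4}/(\gamma+3)$, and $F_c$ is added to $F$ in \eqref{mom}.
\end{prop}

In \cite{T} this is written for a pure power with exponent larger than $3$. The fluid sub-problem is solved there with an artificial pressure, which is then removed. We keep that term, as is done for the same scheme in \cite{MMNRT}. The limits in the time step and in the extension parameter use only the monotonicity of the pressure and its growth with exponent larger than $3$, so they are unchanged.

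Apply Proposition~\ref{approx} on $(0,1/\delta)$ with the data
\[
\eta_0+\delta,\qquad v_0,\qquad\rho_{0,\delta}=\min\{\rho_0,\delta^{-1/(2\gamma+8)}\},\qquad\mathbf q_0\rho_{0,\delta}/\rho_0,
\]
where the fluid data are extended by zero. As the force take $F_1+F_{2,\delta}$, with $F_{2,\delta}$ smooth and $F_{2,\delta}\to F_2$ in $L^1$. The initial energies tend to $E_0$. We have
\[
\|\eta_\delta(t)\|_{L^\infty}\lesssim1+\int_0^t\sqrt{E_\delta}+\sqrt{E_\delta(t)} .
\]
So the energy inequality bounds the energy, the dissipation and the height on every interval $(0,T)$, uniformly in $\delta$.

\subsection{Passing to the limit $\delta\to0$}
Along a diagonal subsequence, $\eta_\delta\to\eta$ locally uniformly and weakly* in the energy class. Hence $\mathcal W_\delta\to\mathcal W$ locally uniformly.

Extend $\rho_\delta$ by zero. Extend $\bu_\delta$ by zero to $z<0$, and then by $\bu_\delta(t,x,2\eta_\delta-z)$ to $z>\eta_\delta$. The gradients $\nabla\eta_\delta$ are bounded in $L^\infty L^r$ for all $r<\infty$. So the extended velocities are bounded in $L^2W^{1,r}$ for $r<2$, and in $L^2L^r$ for $r<6$. Let $\bu$ be their weak limit. Then $\mathbf 1_{\Omega^{\eta_\delta}}\nabla\bu_\delta\rightharpoonup\mathbf 1_{\Omega^\eta}\nabla\bu$ in $L^2$. The identities $\bu_\delta=0$ for $z<0$ and $\int_0^{\eta_\delta}\partial_z\bu_\delta\,dz=\partial_t\eta_\delta\ez$ pass to the limit and give \eqref{bc}. The continuity equation gives $\rho_\delta\to\rho$ in $C_w([0,T];L^\gamma)$ and $\rho_\delta\bu_\delta\rightharpoonup\rho\bu$. Thus it holds in the limit on the whole strip, and the mass is $m$.

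A cylinder compactly contained in $Q_T^\eta$ lies in $Q_T^{\eta_\delta}$ for small $\delta$. On such cylinders we use the interior results of \cite[Section~4]{FNP}, which hold for $\gamma>3/2$; see \cite[Section~7]{BS} for their localization. They state that $\rho_\delta^\gamma$ is bounded in $L^r$ for some $r>1$, that $\delta\rho_\delta^{\gamma+4}\to0$ in $L^1$, that $\rho_\delta\bu_\delta\otimes\bu_\delta\rightharpoonup\rho\bu\otimes\bu$, and that
\begin{equation}\label{flux}
\overline{\rho^\gamma T_k(\rho)}-\overline{\rho^\gamma}\;\overline{T_k(\rho)}=\nu\big(\overline{T_k(\rho)\nabla\cdot\bu}-\overline{T_k(\rho)}\,\nabla\cdot\bu\big).
\end{equation}
Here bars denote weak limits, and $T_k$ is the usual concave truncation at level $k$. For a compact $O\subset Q_T^\eta$, \eqref{flux} implies as in \cite{FNP} that
\[
\limsup_{\delta\to0}\int_O|T_k(\rho_\delta)-T_k(\rho)|^{\gamma+1}\leq C\limsup_{\delta\to0}\|T_k(\rho_\delta)-T_k(\rho)\|_{L^2(O)}.
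\]
The constant depends only on $\nu$ and the dissipation bound. Since $T_k$ is bounded, we may let $O$ exhaust $Q_T^\eta$. The oscillation defect measure is therefore finite on the whole strip. No estimate of the pressure near the walls is needed for this.

The remaining steps of \cite[Section~4]{FNP} use only this bound, the sign in \eqref{flux}, and the renormalized equations for $\rho_\delta$. The regularization lemma is applied there to the bounded function $\overline{T_k(\rho)}$, for which $\bu\in L^2W^{1,r}$ suffices. The divergences enter only on the fluid domains, where they are bounded in $L^2$. We conclude that $\rho$ is a renormalized solution and that $\rho_\delta\to\rho$ in $L^1$, and a.e.\ along a subsequence.

Let $(\bphi,\psi)$ be as in Definition~\ref{def}(4). By uniform convergence, it is admissible for $\eta_\delta$ when $\delta$ is small. The function $\psi$ vanishes where $\eta$ is small, so the contact force drops out. Also $\nabla\cdot\bphi=0$ near both walls, so interior convergence of the pressure is enough; times near $0$ are handled by its bound in $L^\infty L^1$. The convective term is equi-integrable, being bounded in $L^\infty L^1\cap L^1L^r$ for some $r>1$. This proves \eqref{mom}. The energy inequality follows by lower semicontinuity.

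Finally, let $K\geq K_T$. For small $\delta$, Proposition~\ref{key} applies to the approximate solutions with $K+1$ in place of $K$. Since $\ln^-(\eta_0+\delta)\leq\ln^-\eta_0$, Fatou's lemma gives \eqref{CI} for every $t\in[0,T]$. \qed

\section{Permanent detachment by pressure -- proof of Theorem \ref{main2}}

Let $H(t)=\int_\Gamma\eta(t)$. Put $f=\int_\Gamma F$ if $F\in L^1(\Gamma)$, and $f=0$ if $F\in L^1(0,\infty;L^2)$. In the latter case, define $H_*$ using the norm of $F$ in that space. For $F\in L^1(\Gamma)$ one has $\int F\eta\leq fH+C\|F\|\|\Delta\eta\|_{L^2}$. In both cases \eqref{en} therefore gives
\begin{equation}\label{EH}
E(t)+\mu\int_0^tD\leq C\big(E_0+\|F\|^2+\|\eta_0\|_{L^\infty}^2+f_+H(t)\big).
\end{equation}
Since $\osc_\Gamma\eta\leq C\sqrt E$, a large $C_*$ ensures that
\begin{equation}\label{oscH}
\osc_\Gamma\eta(t)\leq\tfrac12\max\{H(t),H_*\}\qquad\text{for all }t .
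\end{equation}
Both parts of the theorem now follow from the next claim.

\medskip
\emph{Claim. If $Y\geq H_*$ and $c:=(m/(3Y))^\gamma+f>0$, then $H(t)>Y$ for all large $t$.}
\medskip

Suppose instead that $H(t)\leq Y$ at arbitrarily large times. Then $\int_0^\infty D<\infty$ by \eqref{EH}.

At times when $H\leq2Y$, we have $\eta\leq3Y$ and the energy is bounded. The layer $\{z>\eta-\varepsilon\}$ then carries mass at most $C\varepsilon^{1-1/\gamma}$. By H\"older's inequality, for small $\varepsilon$,
\begin{equation}\label{lower}
\int_{\Omega^\eta(t)\cap\{z<\eta-\varepsilon\}}\frac{\rho^\gamma}\eta+f\geq\Big(\frac{m-C\varepsilon^{1-1/\gamma}}{3Y}\Big)^\gamma+f\geq\frac{3c}4 .
\end{equation}
We fix $\varepsilon$ so that, in addition, $\varepsilon(1+\|F\|)\leq c/4$.

Let $Y\leq H\leq2Y$ on an interval $[t_1,t_2]$. By \eqref{oscH}, $Y/2\leq\eta\leq3Y$ there. If $t_2-t_1\geq1$, Proposition~\ref{key} applies on this interval with $F_c=0$ and with $K$ independent of the interval. Together with \eqref{lower} it gives $\frac c2(t_2-t_1)\leq C$. So all such intervals have length at most some $T_Y$.

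If $H$ passes from $Y$ to $2Y$ on such an interval, then by \eqref{sqrt}
\[
Y^2\leq(t_2-t_1)\int_{t_1}^{t_2}\!\!\int_\Gamma|\partial_t\eta|^2\leq3YT_Y\int_{t_1}^{t_2}D .
\]
Each passage thus dissipates a fixed amount of energy, and there are only finitely many. Since $H\leq Y$ at arbitrarily large times, it follows that $H<2Y$ on some half-line $[t_0,\infty)$.

Then $\eta$ is bounded, and $K_T$ is bounded for $T\geq1$. Now \eqref{CI} with $t=T$, combined with \eqref{lower}, gives $\frac c2T\leq C$ for all large $T$. This contradiction proves the claim. \qed

\section{Detachment at a point by outer force -- proof of Theorem \ref{main3}}

We follow the argument of \cite{T}. For large $M$, let $F\geq0$ be smooth and supported in $B_{M^{-2}}(x_0)$, with $\int_\Gamma F=M$. Suppose that $\eta(t,x_0)=0$ on $(0,T)$. Then $\eta(t,x)\leq C|x-x_0|^{1/2}\|\Delta\eta(t)\|_{L^2}$, so
\[
\mathcal W(t)\leq\int_\Gamma F\eta(t)\leq C\|\Delta\eta(t)\|_{L^2}.
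\]
By \eqref{en}, $K_T$ is bounded by a number $K$ independent of $M$.

Here, as throughout, $C(\varepsilon,K)$ in Definition~\ref{def} is one fixed function, independent of the force and of the solution; Proposition~\ref{key} provides such a function. Taking $\varepsilon=1/2$ and $t=T$ in \eqref{CI} gives
\[
MT\leq2\nu\int_\Gamma\ln^-\eta_0+\tfrac12(T+MT)+C(\tfrac12,K).
\]
This is false for large $M$. \qed

\appendix
\section{Some technical results}

\begin{lem}\label{sob}
Let $0<\eta\in H^2(\Gamma)$, and let $\bu\in H^1(\Omega^\eta)$ vanish at $z=0$. Let $2\leq r<6$. The following hold, with constants depending only on the exponents and on a bound for $\|\eta\|_{H^2}$.
\begin{enumerate}
\item On a.e.\ vertical line, $|\bu(x,\eta)|^2\leq\eta\int_0^\eta|\partial_z\bu|^2$ and $\int_0^\eta|\bu|^2z^{-2}\leq4\int_0^\eta|\partial_z\bu|^2$.
\item $\int_{\Omega^\eta}|\bu|^rz^{-\alpha}\lesssim\|\nabla\bu\|_{L^2}^r$ for $0\leq\alpha<3-r/2$.
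\item If $\eta\leq2H$ on $B_{4L}$, $H\lesssim L$ and $0\leq a<3/r-1/2$, then
\[
\|\bu\|_{L^r(\Omega^\eta\cap\{x\in B_{3L}\})}\lesssim H^a\|\nabla\bu\|_{L^2(\Omega^\eta\cap\{x\in B_{4L}\})} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) consists of the Cauchy--Schwarz and Hardy inequalities. Put $\mathbf v(x,y)=\bu(x,\eta(x)-y)$ for $0<y<\eta$, and $\mathbf v=0$ for $y\geq\eta$. Then $|\nabla\mathbf v|\leq(1+|\nabla\eta|)|\nabla\bu|$, so $\|\nabla\mathbf v\|_{L^{r_0}}\lesssim\|\nabla\bu\|_{L^2}$ for all $r_0<2$. Sobolev's inequality gives (2) for $\alpha=0$. For $\alpha>0$, apply H\"older's inequality to $(|\bu|/z)^\alpha|\bu|^{r-\alpha}$ and note that $(r-\alpha)/(1-\alpha/2)<6$.

In (3), part (1) gives $\|\bu\|_{L^2}\lesssim H\|\nabla\bu\|_{L^2}$ above $B_{4L}$. Applying (2) to $\bu$ times a horizontal cutoff proves the case $a=0$. Interpolation with the $L^2$ bound gives the rest.
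\end{proof}

\begin{lem}\label{adm}
In the setting of Proposition~\ref{key}, let $\psi=\beta(t)\psi_0(x)$, where $\psi_0\in H^2(\Gamma)$ and $\beta$ is Lipschitz. Let $\varphi$ be continuous, with $\partial_t\varphi,\partial_z\varphi\in L^\infty$ and $\nabla'\varphi\in L^\infty_tL^r_{loc}$ for all $r<\infty$. Assume that $\varphi=0$ for $z=0$ and for $t\in\{0,T\}$, and that $\varphi=\psi$ for $z\geq\eta$. Then \eqref{test} holds.
\end{lem}

\begin{proof}
After a cutoff in time, we may assume compact support in $(0,T)$. Extend $\varphi$ by zero to $z<0$, and let $c=\min\eta$. For small $a>0$, the function $\varphi(t,x,z+a(2z/c-1))$ vanishes near $z=0$ and equals $\psi$ near the graph. Mollifying it together with $\psi$ at a small enough scale, and cutting off for large $z$, gives an admissible pair.

Now let both parameters tend to zero. The $t$- and $z$-derivatives converge boundedly in measure. Along a subsequence, the horizontal derivatives converge in $L^r$ for a.e.\ $t$, with a uniform bound. This suffices, because $p,\rho\bu\in L^1$, $\mathbb S\in L^2$, and $\rho|\bu|^2\in L^1_tL^{r_0}$ for some $r_0>1$.
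\end{proof}

\begin{lem}\label{osc}
Let $f$ be continuous on $J\times B_L(x)$, with $\sup_t\|\nabla f(t)\|_{L^4}\lesssim1$ and
\[
\int_J\int_{B_L(x)}(|\partial_tf|^2+|\nabla f|^4)\leq\mathfrak a .
\]
Then, for $0<w\leq L\leq1$,
\[
\osc_{t\in J}f(t,x)\lesssim w^{1/2}+\mathfrak a^{1/3}\ln(2/w)+(|J|\mathfrak a)^{1/2}/L .
\]
\end{lem}

\begin{proof}
Let $f_\varrho(t)$ be the mean of $f(t)$ over $B_\varrho(x)$, and let $d=f_\varrho-f_{\varrho/2}$. Then $\int_Jd^4\lesssim\varrho^2\mathfrak a$ and $\int_J|d'|^2\lesssim\mathfrak a/\varrho^2$. Hence
\[
(\osc d)^3\lesssim\osc(d^3)\lesssim\int_Jd^2|d'|\lesssim\mathfrak a .
\]
Sum over $\varrho=2^{-i}L$ down to $\varrho\approx w$, where $|f-f_\varrho|\lesssim w^{1/2}$. Finally, $\osc f_L\lesssim(|J|\mathfrak a)^{1/2}/L$.
\end{proof}

\begin{lem}\label{bmo}
For concentric discs $B_r\subset B_{r_1}$ and $v\in H^2(B_{r_1})$,
\[
r^{-1}\osc_{B_r}v\lesssim r_1^{-1}\osc_{B_{r_1}}v+\big(1+\ln(r_1/r)\big)\|\nabla^2v\|_{L^2(B_{r_1})}.
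\]
\end{lem}

\begin{proof}
Let $\xi_\varrho$ be the mean of $\nabla v$ over $B_\varrho$. The Poincar\'e and Sobolev inequalities bound both $|\xi_\varrho-\xi_{\varrho/2}|$ and $\varrho^{-1}\osc_{B_\varrho}(v-\xi_\varrho\cdot x)$ by $C\|\nabla^2v\|_{L^2(B_\varrho)}$. Sum over the dyadic radii.
\end{proof}

The last lemma is a local variant of the thin-film entropy inequalities \cite{B,DGG}. Its proof uses the identity
\begin{equation}\label{null}
\nabla\cdot\big(f(v)|\nabla v|^2\nabla v\big)=f'(v)|\nabla v|^4+f(v)\mathcal Z,\qquad\mathcal Z:=2\nabla^2v\nabla v\cdot\nabla v+|\nabla v|^2\Delta v .
\end{equation}
With $f(y)=1/y$, integration over $\Gamma$ and the Cauchy--Schwarz inequality give the known bound (compare \cite[Appendix~A]{T})
\begin{equation}\label{bernis}
\int_\Gamma\frac{|\nabla v|^4}{v^2}\lesssim\int_\Gamma|\nabla^2v|^2,\qquad0<v\in H^2(\Gamma).
\end{equation}

\begin{lem}\label{weighted}
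Let $g>0$ be smooth on $(0,\infty)$. Assume that $\alpha(y)=yg'/g$ is non-increasing, with values in $[-2/5,b]$ for some $b<1$. Put $G(y)=\int_0^yg$. Let $\omega\in C_c^\infty(B_{3L};[0,1])$ satisfy $|\nabla^i\omega|\lesssim L^{-i}$ for $i=1,2$. Then, for $0<v\in H^2(B_{4L})$,
\[
\int\Delta v\,\Delta(\omega^4G(v))\geq c_b\int\omega^4g(v)\Big(|\nabla^2v|^2+\frac{|\nabla v|^4}{v^2}\Big)-\frac{C_b}{L^4}\int_{B_{3L}}g(v)v^2 .
\]
\end{lem}

\begin{proof}
By density we may take $v$ smooth. Call the left side $I$. Write $I\equiv P$ if $I=\int\omega^4P$ up to terms containing derivatives of $\omega$. Put $\mathcal X=2|\nabla^2v|^2+|\Delta v|^2$ and $\xi=|\nabla v|^2/v$. Then $|\mathcal Z|\leq\sqrt{3\mathcal X}\,|\nabla v|^2$.

We also have $I=\int\nabla^2v:\nabla^2(\omega^4G(v))$. Adding twice this expression to the original one gives $3I\equiv g\mathcal X+g'\mathcal Z$. Subtracting \eqref{null} with $f=(\alpha+2)g/(3y)$, we get
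\[
3I\equiv g\Big[\mathcal X-\frac23(1-\alpha)\frac{\mathcal Z}v+\frac{(1-\alpha)(2+\alpha)-v\alpha'}3\,\xi^2\Big].
\]
The bracket is at least
\[
\Big(\sqrt{\mathcal X}-\frac{1-\alpha}{\sqrt3}\,\xi\Big)^2+\frac{(1-\alpha)(1+2\alpha)}3\,\xi^2\geq c_b(\mathcal X+\xi^2).
\]
Let $\Xi=\omega^2(|\nabla^2v|+\xi)$. Since $G\lesssim yg$ and $f\lesssim g/y$, the omitted integrands are bounded by
\[
Cg\big(\Xi\,v/L^2+\Xi^{3/2}(v/L^2)^{1/2}\big).
\]
Young's inequality finishes the proof.
\end{proof}

\end{document}
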